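\documentclass[final,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eqdef}{\triangleq}
\newcommand{\head}{\mathsf{head}}
\newcommand{\nxt}{\mathsf{next}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Shift Rule for the \\ Prefer-Max De Bruijn Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shift rule of Amram et al.\ for the prefer-max De Bruijn sequence is
derived directly from the greedy definition of the sequence, for every order
and every finite alphabet. The proof rests on an explicit potential that does
not decrease along the sequence, and it uses no results on Lyndon words. The
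linear time and memory bounds are recovered as well.
\end{abstract}

\begin{keyword}
De Bruijn sequence \sep prefer-max sequence \sep shift rule \sep potential function
\MSC[2010] 94A55 \sep 05C45 \sep 68R15
\end{keyword}
\end{frontmatter}

\section{Introduction}

A cyclic word of length $k^n$ over $[k]\eqdef\{0,1,\dots,k-1\}$ is a De Bruijn
sequence of order $n$, or an $(n,k)$-DB sequence, if each word of $[k]^n$
occurs in it exactly once. The classical example is greedy~\cite{Mar34,For57}:
begin with $0^n$, and keep appending the largest letter that does not repeat an
$n$-subword. This gives the prefer-max sequence. Reversing the order of the
alphabet gives the prefer-min sequence.

The greedy procedure has to remember all the subwords it has produced. A shift
rule, in contrast, finds the next letter from the last $n$ letters alone.
Fredricksen~\cite{Fre72} gave an efficient one for $k=2$. Amram, Ashlagi,
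Rubin, Svoray, Schwartz, and Weiss~\cite{AmrEtAl19} gave a shift rule for all
$k$, and showed how to evaluate it in $O(n)$ time and memory.

Several proofs of this rule are known. The proof in~\cite{AmrEtAl19} starts
from the theorem of Fredricksen, Kessler, and Maiorana
(FKM)~\cite{FreKes77,FreMai78}, which expresses the prefer-min sequence as a
concatenation of Lyndon words, and it follows the rule from each of these words
to the next. Gabric, Sawada, Williams, and Wong~\cite{GabEtAl20} obtain the
rule by cycle joining, and concatenation trees~\cite{SawEtAl23} give a general
link between such rules and concatenations. On these routes too, it is the FKM
theorem that identifies the outcome with the greedy sequence. Two later proofs
avoid that theorem. Amram, Rubin, Svoray, and Weiss~\cite{AmrEtAl25} introduce
a two-player game, prove that its non-losing strategies are unique and trace
the greedy sequence, and then show that the rule comes from such strategies.
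Amram, Rubin, and Weiss~\cite{AmrRubWei21} join the necklaces one at a time,
and analyze their order and nesting in the resulting sequence.

Our contribution is a much shorter proof, which needs neither the FKM theorem
nor any of these constructions. Working with the prefer-min sequence, we assign
to each word $v$ a potential: the lexicographically smaller of
\begin{center}
the least rotation of $v$, \quad and \quad $v$ without its leading run of the
letter $k-1$.
\end{center}
Raising the last letter of a word raises its potential, and a step of the rule
never lowers it, the initial word being the only exception to either statement.
The rule therefore reaches $w\sigma$ before $w\tau$ when $\sigma<\tau$, and
this is what it means to be greedy.

The potential has two antecedents. An extremal rotation serves
in~\cite{AmrEtAl25} as a measure of progress, though it grows only along a
subsequence of the states. Also, the known descriptions of where a word occurs
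in the FKM concatenation~\cite{FreMai78,Mor04,KocRadRyt16} use its least
rotation, with a separate case for a leading run of the largest letter. What we
add is that one minimum covers both cases, and that its monotonicity can be
checked on a single step of the rule.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:shift} states the
rule and proves it, and Section~\ref{sec:alg} evaluates it in linear time.
Section~\ref{sec:discuss} compares the argument with the original one.

\section{Preliminaries}
\label{sec:prelim}

Fix $n,k\geq 2$, and let $m\eqdef k-1$ be the largest letter, so that $[m]$ is
the set of all other letters. The empty word is denoted by $\varepsilon$.
Words, possibly of different lengths, are compared lexicographically: $x<y$ if
$x$ is a proper prefix of $y$, or if $x$ has the smaller letter at the first
position where they differ. This is a total order on $[k]^*$.

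The \emph{rotations} of a word $v$ are the words $yx$ with $v=xy$, and together
they form the \emph{necklace} of $v$. We write $\lambda(v)$ for the least
rotation of $v$, and $\overline{v}$ for the word left after deleting all
leading $m$'s from $v$. In particular, $\overline{m^n}=\varepsilon$. For a word
$w$ and letters $\sigma,\tau$,
\begin{equation}
\label{eq:mono}
\sigma<\tau \quad\Longrightarrow\quad \lambda(w\sigma)<\lambda(w\tau),
\end{equation}
because lowering the appropriate $\tau$ in $\lambda(w\tau)$ to $\sigma$ yields
a rotation of $w\sigma$.

The \emph{prefer-min} sequence is defined as follows. Begin with $m^n$, and for
as long as possible append the smallest letter that does not repeat an
$n$-subword. Keep the first $k^n$ letters, move the prefix $m^n$ to the end,
and read the result cyclically. We do not assume that the procedure runs this
long, or that it yields an $(n,k)$-DB sequence. Both facts, due to
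Martin~\cite{Mar34}, will come out of the proof. The \emph{prefer-max} sequence
is obtained by applying $\psi(\sigma)\eqdef m-\sigma$ to every letter.

A \emph{shift rule} for an $(n,k)$-DB sequence is a map $[k]^n\to[k]^n$ that
sends each $n$-subword of the cyclic sequence to the one starting a position
later.

\begin{example}
\label{ex:run}
For $n=2$ and $k=3$, the first nine greedy letters are $220010211$, and the
prefer-min sequence is $001021122$. Its shift rule is the cycle
\[22\to 20\to 00\to 01\to 10\to 02\to 21\to 11\to 12\to 22.\]
\end{example}

\section{Shift-Rule Correctness}
\label{sec:shift}

The next two definitions are those of~\cite{AmrEtAl19}, in our notation.

\begin{definition}
\label{def:head}
A word $v\in[k]^n$ is a \emph{head}, written $\head(v)$, if $v=m^tu\sigma$ for
some $t\geq 0$, word $u$, and letter $\sigma\in[m]$ such that $u\sigma m^t$ is
least among its rotations.
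\end{definition}

A least rotation that contains a letter of $[m]$ cannot begin with $m$, so
$m^t$ has to be the whole leading run of $m$'s. Thus, if $w\in[k]^{n-1}$ is
written as $w=m^tu$ with $u=\overline{w}$, and $\sigma\in[m]$, then
\begin{equation}
\label{eq:head}
\head(w\sigma)\quad\Longleftrightarrow\quad\lambda(w\sigma)=u\sigma m^t.
\end{equation}
Every necklace other than $\{m^n\}$ contains a head: take its least word and
move the trailing $m$'s to the front.

\begin{definition}
\label{def:next}
For $w\in[k]^{n-1}$ let $S(w)\eqdef\{\tau\in[m] : \head(w\tau)\}$, and for
$\sigma\in[k]$ let
\[
\nxt(\sigma w)\eqdef
\begin{cases}
w(\sigma+1) & \text{if $\sigma\in S(w)$,}\\
w(\min S(w)) & \text{if $\sigma=m$ and $S(w)\neq\emptyset$,}\\
w\sigma & \text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{theorem}[Theorem 4 of \cite{AmrEtAl19}]
\label{th:main}
The prefer-min sequence is an $(n,k)$-DB sequence, and $\nxt$ is its shift
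rule.
\end{theorem}

We prove the theorem using the \emph{potential} of a word $v\in[k]^n$,
\[\Phi(v)\eqdef\min\{\overline{v},\lambda(v)\}.\]

\begin{example}
Along the cycle of Example~\ref{ex:run}, neither $\overline{v}$ nor
$\lambda(v)$ is monotone, but their minimum is:
\[
\begin{array}{c|ccccccccc}
v            & 22          & 20 & 00 & 01 & 10 & 02 & 21 & 11 & 12\\ \hline
\overline{v} & \varepsilon & 0  & 00 & 01 & 10 & 02 & 1  & 11 & 12\\
\lambda(v)   & 22          & 02 & 00 & 01 & 01 & 02 & 12 & 11 & 12\\ \hline
\Phi(v)      & \varepsilon & 0  & 00 & 01 & 01 & 02 & 1  & 11 & 12
\end{array}
\]
\end{example}

Two lemmas are needed. The first says that $S(w)$ is an interval, and gives two
candidates for its minimum, which we use in Section~\ref{sec:alg}. Both points
have counterparts in~\cite[Lemma 7 and Theorem 12]{AmrEtAl19}. Here they follow
from one comparison. Let $c(w)$ be the largest letter $\rho$ such that $y\rho$
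is a prefix of $\overline{w}$ for some, possibly empty, suffix $y$ of
$\overline{w}$. If $\overline{w}=\varepsilon$, let $c(w)\eqdef 0$.

\begin{lemma}
\label{lem:interval}
If $S(w)\neq\emptyset$, then $S(w)=\{d,d+1,\dots,m-1\}$, where $d$ is $c(w)$ or
$c(w)+1$. Consequently, $\nxt$ is a permutation of $[k]^n$.
\end{lemma}

\begin{proof}
Write $w=m^tu$ with $u=\overline{w}$, and let $\sigma\in[m]$. The word
$u\sigma m^t$ does not begin with $m$, so it is smaller than every rotation
that starts inside $m^t$. By~\eqref{eq:head}, $\sigma\in S(w)$ if and only if
\[u\sigma m^t\leq y\sigma m^t x
\qquad\text{whenever $u=xy$ and $x\neq\varepsilon$.}\]
If $y$ is not a prefix of $u$, the inequality is decided within the first $|y|$
letters. It then does not depend on $\sigma$, and so it holds, because
$S(w)\neq\emptyset$. If $y$ is a prefix of $u$, followed there by the letter
$\rho$, the inequality fails for $\sigma<\rho$ and holds for $\sigma>\rho$.
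Hence $S(w)$ contains no letter below $c(w)$, and every letter of $[m]$ above
$c(w)$. This is the first claim.

For a fixed $w$, the map from $\sigma$ to the last letter of $\nxt(\sigma w)$
is therefore the cyclic permutation $(d\;\;d+1\;\cdots\;m)$, or the identity if
$S(w)=\emptyset$. So $\nxt$ is a bijection.
\end{proof}

\begin{lemma}
\label{lem:potential}
Let $w\in[k]^{n-1}$ and $\sigma,\tau\in[k]$, with $w\tau\neq m^n$.
\begin{enumerate}
\item[(a)] If $\sigma<\tau$, then $\Phi(w\sigma)<\Phi(w\tau)$.
\item[(b)] If $\nxt(\sigma w)=w\tau$, then $\Phi(\sigma w)\leq\Phi(w\tau)$, and
the inequality is strict if $\tau\neq\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=m^tu$ with $u=\overline{w}$. Since $w\tau\neq m^n$,
\[\Phi(w\tau)=\min\{u\tau,\lambda(w\tau)\}.\]
Both entries increase strictly with $\tau$, the second by~\eqref{eq:mono}, and
this gives~(a). For~(b) we use the two bounds
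\[\Phi(\sigma w)\leq\lambda(\sigma w)=\lambda(w\sigma),
\qquad \Phi(mw)\leq\overline{mw}=u,\]
in the three cases of Definition~\ref{def:next}.

In the first case, $\tau=\sigma+1$ and $w\sigma$ is a head. Then
$\lambda(w\sigma)=u\sigma m^t<u\tau$ by~\eqref{eq:head}, and
$\lambda(w\sigma)<\lambda(w\tau)$ by~\eqref{eq:mono}. Hence
$\Phi(\sigma w)\leq\lambda(w\sigma)<\Phi(w\tau)$.

In the second case, $\sigma=m$ and $w\tau$ is a head. Then $u$ is a proper
prefix of both $u\tau$ and $\lambda(w\tau)=u\tau m^t$. Hence
$\Phi(\sigma w)\leq u<\Phi(w\tau)$.

In the third case, $\tau=\sigma$, so by the first bound it suffices to show
that $\Phi(\sigma w)\leq u\sigma$. For $\sigma=m$ this follows from the second
bound. For $\sigma<m$, the word $w\sigma$ is not a head, so
$\lambda(w\sigma)<u\sigma m^t$. These two words have the same multiset of
letters, so they would be equal if $\lambda(w\sigma)$ began with $u\sigma$.
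They therefore first differ within $u\sigma$, and
$\Phi(\sigma w)\leq\lambda(w\sigma)<u\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:interval}, $\nxt$ splits $[k]^n$ into cycles. Suppose that
one of them avoids $m^n$. By Lemma~\ref{lem:potential}(b), $\Phi$ never
decreases around this cycle. It is thus constant there, and every step has the
form $\sigma w\mapsto w\sigma$. So the cycle is a whole necklace, and it
contains a head $w\sigma$ together with its rotation $\sigma w$. But
$\nxt(\sigma w)=w(\sigma+1)$, a contradiction.

Hence there is just one cycle. The words $v_i\eqdef\nxt^i(m^n)$, for
$0\leq i<k^n$, list $[k]^n$ without repetition, and by
Lemma~\ref{lem:potential}(b),
\[\Phi(v_0)\leq\Phi(v_1)\leq\dots\leq\Phi(v_{k^n-1}).\]

The greedy procedure also starts from $v_0$. Assume that its $n$-subwords so
far are $v_0,\dots,v_{i-1}$, where $0<i<k^n$. Write $v_i=w\tau$, so that
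$v_{i-1}$ ends with $w$. By Lemma~\ref{lem:potential}(a), every $w\sigma$ with
$\sigma<\tau$ has a smaller potential than $v_i$, and so is among
$v_0,\dots,v_{i-1}$. The word $w\tau$ is not among them. The procedure
therefore appends $\tau$, and by induction it produces all the $v_i$ in order.

Its first $k^n$ letters are then the first letters of $v_0,\dots,v_{k^n-1}$.
Since $\nxt(v_{k^n-1})=v_0$, they form a cyclic word whose successive
$n$-subwords are the $v_i$. Moving $m^n$ to the end only changes the starting
point.
\end{proof}

As $\psi$ is an involution, it follows that $\psi\circ\nxt\circ\psi$ is the
shift rule of the prefer-max sequence.

\section{Efficient Shift-Rule Algorithm}
\label{sec:alg}

Lemma~\ref{lem:interval} reduces the search for $\min S(w)$ to two tests, which
leads to Algorithm~\ref{alg:next}. As in~\cite{AmrEtAl19}, a letter or an index
takes one unit of memory, and an operation on them takes one unit of time. We
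use one standard fact from string matching~\cite[Section 1.4]{Gus97}: given a
word $z$, one can compute in $O(|z|)$ time and memory the table that lists, for
each suffix of $z$, the length of its longest common prefix with $z$.

\begin{algorithm}[H]
\caption{$\nxt(\sigma w)$.}
\label{alg:next}
\begin{algorithmic}[1]
\If{$\sigma<m$ and $\head(w\sigma)$}
  \State \Return $w(\sigma+1)$
\ElsIf{$\sigma=m$}
  \For{$\tau\gets c(w)$ \textbf{to} $c(w)+1$}
    \If{$\tau<m$ and $\head(w\tau)$}
      \State \Return $w\tau$
    \EndIf
  \EndFor
\EndIf
\State \Return $w\sigma$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[cf.\ Theorem 12 of \cite{AmrEtAl19}]
\label{th:alg}
On input $\sigma w$, Algorithm~\ref{alg:next} returns $\nxt(\sigma w)$, using
$O(n)$ time and memory, independently of $k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interval}, the loop returns $w(\min S(w))$ if
$S(w)\neq\emptyset$. Otherwise it returns nothing. The algorithm thus agrees
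with Definition~\ref{def:next}. It needs the value $c(w)$ and at most two
values of $\head$.

Write $w=m^tu$ with $u=\overline{w}$. The table of $u$ shows which proper
suffixes of $u$ are also prefixes, and one pass over the letters that follow
these prefixes gives $c(w)$. By~\eqref{eq:head}, testing $\head(w\tau)$ means
comparing $z=u\tau m^t$ with each of its rotations. A rotation of $z$ consists
of the first $n$ letters of a suffix of $zz$, so the table of $zz$ either shows
that it equals $z$, or gives the first position where they differ. Each
comparison then takes constant time, and the total is $O(n)$.
\end{proof}

Applying $\psi$ takes $O(n)$ time, so the same bounds hold for the prefer-max
sequence.

\section{Discussion}
\label{sec:discuss}

We have reproved the shift rule of~\cite{AmrEtAl19} and its linear complexity,
for all $n,k\geq 2$. The original proof determines the successor of each Lyndon
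word in the FKM concatenation, follows the rule through three phases between
the two, treats the end of the sequence separately, and then invokes the FKM
theorem. Its algorithm also relies on the Chen--Fox--Lyndon factorization and
on a structure theorem for pre-necklaces. Here the proof of
Theorem~\ref{th:main} uses no outside result, and that of Theorem~\ref{th:alg}
uses only the table of common prefixes.

The saving comes from asking less about the order of the words. To recognize
the greedy sequence, one does not need to know where a word occurs, but only
which of $w\sigma$ and $w\tau$ comes first. The potential decides this, and the
same inequality shows that the rule has a single cycle. In particular, no steps
are counted, so periodic words need no special treatment.

\end{document}
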